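# The homotopy fixed points of operadic twisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which operads are homotopy fixed points of Willwacher's twisting comonad Tw. In the non-symmetric case, they are the operads on whose homology every composition with the product is bijective in positive arities, and their ∞-category is equivalent to that of Swiss-cheese algebras. In the symmetric case we give a necessary and sufficient condition. For an ordinary operad, it says that the bracket acts by derivations and that certain Ext groups of right Lie-modules vanish.

We also compute the homology of the twisted gravity operad. This answers a question of Laplante-Anfossi, Petr and Shende, and disproves their zero divisor criterion.

## 1. Introduction

A Maurer–Cartan element $\alpha$ of an $L_\infty$ algebra gives rise to twisted operations
$$\ell_n^\alpha=\sum_{k\ge0}\frac1{k!}\,\ell_{k+n}(\alpha^k,-,\dots,-).$$
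Suppose that the $L_\infty$ structure underlies a $P$-algebra structure, through a morphism $L_\infty\to P$. The operations on the twisted complex which can be built from $P$ and $\alpha$ form Willwacher's operad $\mathrm{Tw}\,P$ [Wi]. Setting $\alpha=0$ gives the counit $\varepsilon:\mathrm{Tw}\,P\to P$ of a comonad. The same construction applies to non-symmetric operads under $A_\infty$.

Following Dolgushev and Willwacher [DW], we call $P$ a *homotopy fixed point* if $\varepsilon$ is a quasi-isomorphism. Informally, each operation of $P$ then extends to twisted algebras, uniquely up to homotopy, and no new operations appear. They used this property to make solutions of Deligne's conjecture compatible with twisting.

Laplante-Anfossi, Petr and Shende [LPS] single out two basic problems about Tw: to find its coalgebras, and to find its homotopy fixed points. They solve the first. For the second, the literature contains a theorem on distributive laws [DW], several individual computations [DW, DK, DSV], and a sufficient condition stated in [LPS, Thm. 1.8]. In this article we solve the second problem.

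### Twisting as a derived functor

Write $O$ for $\mathrm{Lie}$ or for the non-symmetric operad $\mathrm{As}$, and $O_\infty$ for $L_\infty$ or $A_\infty$. By a *bimodule* we always mean an infinitesimal bimodule. An $\mathrm{As}$-bimodule $M$ is the same as a semi-cosimplicial object, with *cofaces* $M(n)\to M(n+1)$ given by
$$d^0\nu=\mu_2\circ_2\nu,\qquad d^i\nu=\nu\circ_i\mu_2\quad(1\le i\le n),\qquad d^{n+1}\nu=\mu_2\circ_1\nu .$$

An element $\nu$ of an $\mathrm{As}$-bimodule is *central* if all its cofaces are equal. An element of a $\mathrm{Lie}$-bimodule is *central* if the bracket is a derivation of it:
$$[y,\nu(x_1,\dots,x_n)]=\sum_i\nu(x_1,\dots,[y,x_i],\dots,x_n).$$
The central elements form a sub-bimodule $Z(M)$. We call $M$ central if $Z(M)=M$.

**Theorem 1.1.** *Tw is the right derived functor of $Z$. More precisely, there are bimodules $O^{(n)}$ with $Z(M)(n)=\mathrm{Hom}(O^{(n)},M)$ such that, for every operad $P$ under $O_\infty$,*
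$$\mathrm{Tw}(P)(n)\simeq\mathrm{RHom}(O^{(n)},P).$$

### Non-symmetric fixed points

In the non-symmetric case the property can be read off from homology.

**Theorem 1.2.** *A non-symmetric operad $P$ under $A_\infty$ is a homotopy fixed point if and only if every coface $H(P)(n)\to H(P)(n+1)$ is bijective for every $n\ge1$.*

This leads to a classification. Let $\mathcal D$ be the derived ∞-category of the ground field, and $\mathrm{LMod}(\mathcal D)$ the symmetric monoidal ∞-category of pairs (algebra, left module). By a *Swiss-cheese algebra* we mean an associative algebra in $\mathrm{LMod}(\mathcal D)$. It consists of an $\mathbb E_2$-algebra $R$ and an associative algebra $S$ in $R$-modules. This is the ∞-categorical form of Voronov's notion [Vo].

**Theorem 1.3.** *The ∞-category of non-symmetric homotopy fixed points of Tw is equivalent to the ∞-category of Swiss-cheese algebras. The pair attached to $P$ has underlying complexes*
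$$R\simeq P(1),\qquad S\simeq\mathrm{Cone}\big(P(0)\xrightarrow{d^0}P(1)\big).$$
*The fixed points with $P(0)$ acyclic correspond to $\mathbb E_2$-algebras.*

### Symmetric fixed points

Let $\mathrm{MC}(P)$ be the operad governing a $P$-algebra with a Maurer–Cartan element, before the differential is twisted. We call $P$ *saturated* if $\mathrm{MC}(P)\to P$ is a quasi-isomorphism. Let $I$ be the right Lie-module $\mathrm{Lie}/\mathrm{Lie}_{\ge2}$, and let $\otimes$ denote the tensor product of Schur functors.

**Theorem 1.4.** *A symmetric operad $P$ under $L_\infty$ is a homotopy fixed point if and only if*

1. *as a bimodule, $P$ is quasi-isomorphic to a complex of central bimodules, and*
2. *$P$ is saturated; equivalently, $\mathrm{RHom}(I\otimes\mathrm{Lie}^{\otimes n},P)\simeq0$ in right Lie-modules for all $n\ge0$.*

*In particular, an operad under $\mathrm{Lie}$ with zero differential is a homotopy fixed point if and only if the bracket acts by derivations and*
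$$\mathrm{Ext}^i_{\mathrm{Lie}}(I\otimes\mathrm{Lie}^{\otimes n},P)=0\qquad\text{for all }i,n\ge0.\tag{1.1}$$
*Conditions (1) and (2) hold whenever $H(P)$ is central and free as a right Lie-module.*

Freeness as a right Lie-module is the Poincaré–Birkhoff–Witt (PBW) property of Dotsenko and Tamaroff [DT]. The last assertion therefore supplies the link with PBW theorems that is anticipated in [LPS, §8.3].

Saturation on its own makes twisting idempotent.

**Theorem 1.5.** *In both the symmetric and the non-symmetric case, if $P$ is saturated then $\mathrm{Tw}\,P$ is a homotopy fixed point. This applies whenever $H(P)$ is a free right $O$-module.*

### Examples

It is left open in [LPS, §8.5] whether the gravity operad is a homotopy fixed point. Write $m_k$ for its generator of arity $k$.

**Theorem 1.6.** *The counit $\mathrm{Tw}(\mathrm{Grav})\to\mathrm{Grav}$ is a quasi-isomorphism in positive arities, while*
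$$H(\mathrm{Tw}\,\mathrm{Grav})(0)=\prod_{k\ge3}\mathbf k\cdot m_k(\alpha^k).$$
*Hence neither $\mathrm{Grav}$ nor $\mathrm{Grav}_\infty$ is a homotopy fixed point.*

According to [LPS, Thm. 1.8], a Tw-coalgebra in which $\ell_2$ is not a right zero divisor is a homotopy fixed point. The gravity operad is a counterexample. The zero divisor condition is the case $i=0$ of (1.1), and the higher Ext groups cannot be omitted. The conclusions drawn in [LPS] for particular operads remain true, by Theorem 1.4.

### Relation to earlier work

The complex $\mathrm{Tw}(P)(0)$ is the deformation complex of $O_\infty\to P$ [Wi]. Descriptions of such complexes by infinitesimal bimodules are due to Turchin and Arone–Turchin [Tu, AT], and Theorem 1.1 extends that point of view to all arities. The comparison of $\mathrm{MC}$ with $\mathrm{Tw}$ by $\alpha\mapsto-\alpha$ appears in [LPS, Cor. 5.7]. The word "saturated" is borrowed from the theory of FI-modules [SS].

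That $\mathbb E_2$ and Swiss-cheese structures arise on Hochschild complexes is classical [MS, DTT, Th]. Among the steps towards Theorem 1.3, Lemma 4.1 is close to Lurie's theory of quasi-units [HA, §5.4.3]. Lemma 4.2 is a form of Dunn additivity, for which we claim no originality. Proposition 4.4 adapts Hovey's duality between Smith ideals and quotients [Ho].

### Conventions

We work with unbounded chain complexes over a field $\mathbf k$. It has characteristic zero in the symmetric case and is arbitrary otherwise. Operads have an identity and may have operations of arity zero. Operads without identity, as in [LPS], are treated by adjoining one. We have $\mathrm{As}(0)=0$, and $\mathrm{uAs}$ is the operad of unital associative algebras.

Twisted operations are written with the shifted conventions of [LPS]. When working with $O$-bimodules we desuspend. Then $O$ lies in degree $0$, the element $\alpha$ has degree $-1$, and the Maurer–Cartan equation reads $d\alpha=-\frac12[\alpha,\alpha]$ or $d\alpha=-\alpha^2$.

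### Plan of the paper

Section 2 identifies Tw with a derived functor. Sections 3 and 4 treat non-symmetric operads, and Section 5 treats symmetric ones. The examples are in Section 6. Only Section 4 uses ∞-categories.

## 2. Bimodules and the proof of Theorem 1.1

### 2.1. Twisting a bimodule

Recall from [DSV, §5.3] that $\mathrm{MC}(P)$ is the completed coproduct $P\,\hat\vee\,[\alpha]$, with $d\alpha=-\ell_0^\alpha$. The operad $\mathrm{Tw}(P)$ is the same graded operad, with differential $d+[\ell_1^\alpha,-]$ and structure map $\ell_n\mapsto\ell_n^\alpha$. In the non-symmetric case $\ell_n^\alpha$ is replaced by
$$\mu_n^\alpha=\sum_{r_0,\dots,r_n\ge0}\mu_{n+r_0+\dots+r_n}(\alpha^{r_0},-,\alpha^{r_1},\dots,-,\alpha^{r_n}).$$
The *weight* of a term is its number of $\alpha$'s.

A bimodule over $O_\infty$ is a sequence of complexes $M$ such that $O_\infty\oplus M$ is an operad in which $M$ is a square-zero ideal. Every operad under $O_\infty$ is a bimodule. The differentials above only compose an element of $P$ with elements of $O_\infty$. They therefore define complexes $\mathrm{Tw}(M)(n)$ and $\mathrm{MC}(M)(n)$ for any bimodule $M$, both with underlying space
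$$\prod_{k\ge0}M(n+k)_{\mathbb S_k},\qquad\text{respectively}\qquad\prod_{r_0,\dots,r_n\ge0}M(n+r_0+\dots+r_n).$$
The complex $\mathrm{MC}(M)$ uses only the right action.

Write $\mathrm{Tw}_+$ and $\mathrm{MC}_+$ for the parts of positive weight. We say that $M$ is *fixed* if $\mathrm{Tw}_+(M)$ is acyclic, and *saturated* if $\mathrm{MC}_+(M)$ is acyclic. For operads these are the notions of the introduction.

**Lemma 2.1.** *The functors $\mathrm{Tw}$, $\mathrm{MC}$, $\mathrm{Tw}_+$ and $\mathrm{MC}_+$ are exact and preserve quasi-isomorphisms. If the $O$-bimodule $H(M)$ is fixed, or saturated, then so is $M$.*

*Proof.* The part of each weight is an exact functor of $M$, and the filtration by weight is complete. The first page of its spectral sequence is the corresponding complex for $H(M)$. Both claims follow from the comparison theorem [We, Thm. 5.5.11]. ∎

Bimodules over $O_\infty$ are the dg modules over a dg category whose objects are the arities. Its morphism complexes are finite sums of tensor products of components of $O_\infty$, with coinvariants taken in the symmetric case. So $O_\infty\to O$ induces a quasi-equivalence of these dg categories.

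Consequently every $O_\infty$-bimodule is quasi-isomorphic to a complex of $O$-bimodules, and the same holds for right modules. This is how $\mathrm{RHom}(-,P)$ is understood.

### 2.2. Proof of Theorem 1.1

We describe bimodules by their Schur functors. Let $A=O(V)$ be a free algebra and $A_+=\mathbf k\oplus A$. Let $U$ be the enveloping algebra of $A$; in the associative case it is $A_+\otimes A_+^{\mathrm{op}}$. The free bimodule on a generator of arity $m$ has Schur functor $U\otimes A^{\otimes m}$.

In the Lie case, let $O^{(n)}$ be $A^{\otimes n}$ with the adjoint action. Consider its Chevalley–Eilenberg resolution
$$X_n=U\otimes\Lambda^\bullet A\otimes A^{\otimes n}.$$

In the associative case, let $B=\bigoplus_{r\ge0}A[1]^{\otimes r}$, and consider the iterated two-sided bar complex
$$X_n=A_+\otimes B\otimes A\otimes B\otimes\dots\otimes A\otimes B\otimes A_+,$$
with $n$ copies of $A$ and $n+1$ copies of $B$. Since $A$ is free as a left and as a right module over $A_+=T(V)$, this complex resolves
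$$O^{(n)}:=A^{\otimes_{A_+}n}=T^{\ge n}(V).$$

In both cases $X_n$ is given by formulas which make sense for any $O$-algebra $A$. It is therefore a projective resolution of $O^{(n)}$ in the category of bimodules. We claim that for any complex of bimodules $M$,
$$\mathrm{Hom}(X_n,M)=\mathrm{Tw}(M)(n).\tag{2.1}$$

In the Lie case, a map $U\otimes\Lambda^kA\otimes A^{\otimes n}\to M$ is an element $\nu\in M(k+n)$ which is antisymmetric in its first $k$ inputs. We send it to $\nu(\alpha^k,-)/k!$. The Chevalley–Eilenberg differential has three parts: the action on $M$, the action on $A^{\otimes n}$, and the bracket of two exterior arguments. They correspond to composition with $\ell_1^\alpha$ at the output, composition with $\ell_1^\alpha$ at the $n$ free inputs, and $d\alpha$.

In the associative case, both sides of (2.1) are the product total complex of the $(n+1)$-fold semi-cosimplicial object
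$$(r_0,\dots,r_n)\longmapsto M(n+r_0+\dots+r_n).\tag{2.2}$$
There are $r_j+2$ cofaces in direction $j$. Of these, $r_j$ double one of the $\alpha$'s in the $j$-th block. The other two multiply a new $\alpha$ onto the free input bounding the block, or onto the output if there is no such input. This proves (2.1).

The kernel of the map from weight $0$ to weight $1$ consists of the central elements, so $\mathrm{Hom}(O^{(n)},M)=Z(M)(n)$. If $J$ is a K-injective complex of bimodules, the quasi-isomorphism $X_n\to O^{(n)}$ shows that the inclusion
$$Z(J)\longrightarrow\mathrm{Tw}(J)\tag{2.3}$$
is a quasi-isomorphism. Together with Lemma 2.1, this proves the theorem. ∎

**Corollary 2.2.** *A fixed bimodule is quasi-isomorphic to a complex of central bimodules.*

*Proof.* Replace it by a K-injective complex $J$, which is again fixed. The inclusion $Z(J)\to J$ is the composite of (2.3) with the counit, so it is a quasi-isomorphism. ∎

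## 3. The non-symmetric criterion and the proof of Theorem 1.2

A complex of central $\mathrm{As}$-bimodules is a sequence of chain maps $N(0)\xrightarrow{t}N(1)\xrightarrow{t}\cdots$, where $t$ is the common value of the cofaces.

**Lemma 3.1.** *Such a complex is fixed if and only if $t:N(m)\to N(m+1)$ is a quasi-isomorphism for all $m\ge1$.*

*Proof.* Let $E$ be the cochain complex with $E^r=\mathbf k$ for $r\ge0$ and differential $\sum_{i=0}^{r+1}(-1)^i$ on $E^r$. Thus
$$E=\big(\mathbf k\xrightarrow{0}\mathbf k\xrightarrow{1}\mathbf k\xrightarrow{0}\mathbf k\xrightarrow{1}\cdots\big).$$
Write $D$ for the differential of $E^{\otimes(n+1)}$. By (2.2),
$$\mathrm{Tw}(N)(n)=\prod_{k\ge0}N(n+k)\otimes\big(E^{\otimes(n+1)}\big)^k,$$
with differential $d_N\otimes1\pm t\otimes D$.

The complex $E^{\otimes(n+1)}$ is finite-dimensional in each degree, and its cohomology is $\mathbf k$ in degree $0$. It is therefore the sum of $\mathbf k$ and of complexes $\mathbf k\xrightarrow{1}\mathbf k$ placed in degrees $(k,k+1)$ with $k\ge1$. Exactly $n+1$ of these have $k=1$.

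It follows that $\mathrm{Tw}_+(N)(n)$ is a product of shifted cones of the maps $t:N(n+k)\to N(n+k+1)$ with $k\ge1$, and that the cone with $k=1$ occurs. Letting $n\ge0$ vary gives the result. ∎

### Proof of Theorem 1.2

Suppose that $P$ is a homotopy fixed point. By Corollary 2.2 it is quasi-isomorphic to a central complex $N$, which is fixed by Lemma 2.1. The cofaces of $H(P)\cong H(N)$ are all induced by $t$. By Lemma 3.1 they are bijective in positive arities.

Conversely, suppose that the cofaces of $M=H(P)$ are bijective in positive arities. The identity $d^{i+1}d^i=d^id^i$ and the surjectivity of $d^i$ show that all cofaces on $M(m)$ agree for $m\ge2$. The identities $d^jd^i=d^id^{j-1}$ for $i<j$, together with injectivity, then show that they agree on $M(1)$, and in turn on $M(0)$.

So $M$ is central. It is fixed by Lemma 3.1, and $P$ is fixed by Lemma 2.1. ∎

## 4. Swiss-cheese algebras and the proof of Theorem 1.3

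All one-coloured operads in this section are non-symmetric. Let $\mathcal V$ be either $\mathcal D$ or the ∞-category $\mathcal S$ of spaces, and let $\mathrm{Op}(\mathcal V)$ be the ∞-category of operads in $\mathcal V$. We use the following known results.

**(F1)** Operads in simplicial sets, or in complexes over a field, form a left proper model category [BB, Thm. 0.1]. So operads under $\mathrm{As}$, and operads under a cofibrant resolution of $\mathrm{As}$, both present $\mathrm{Op}(\mathcal V)_{\mathrm{As}/}$.

**(F2)** The strict algebras over a coloured operad with free symmetric group actions present the ∞-category of algebras over its operadic nerve [Hi1, Thm. 4.1.1], [PS, Thm. 7.11]. By [Hi2, Prop. 2.1.4], pairs consisting of an operad $Q$ and a $Q$-algebra then present the cartesian fibration over $\mathrm{Op}(\mathcal V)$ with fibres $\mathrm{Alg}_Q(\mathcal V)$.

**(F3)** Coloured simplicial operads present ∞-operads [CM, HM]. In particular, an object of $\mathrm{Op}(\mathcal S)$ is a planar ∞-operad with a chosen object, to which all its objects are equivalent.

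**(F4)** The map $\mathrm{As}\to\mathrm{uAs}$ is a homotopy epimorphism [Mu, Thm. 1.2]. That is, $\mathrm{Op}(\mathcal S)_{\mathrm{uAs}/}\to\mathrm{Op}(\mathcal S)_{\mathrm{As}/}$ is fully faithful.

**(F5)** Let $\mathcal E$ be an ∞-operad with $r$ chosen objects which meet every equivalence class. Then $\mathcal E$ is determined by the evaluation functor $\mathrm{Alg}_{\mathcal E}(\mathcal S)\to\mathcal S^r$. Moreover, any equivalence between two such functors comes from an equivalence of ∞-operads [Ha, Thm. A].

**Definition.** An operad under $\mathrm{As}$ is *locally constant* if its cofaces are equivalences in all arities $n\ge1$. It is *constant* if this holds for all $n\ge0$. We consider the following ∞-categories:

- $\mathrm{LC}(\mathcal V)$ and $\mathrm{Con}(\mathcal V)$, the locally constant and the constant operads;
- $\mathrm{Arr}(\mathcal V)$, the morphisms $P\to Q$ under $\mathrm{As}$ which are equivalences in positive arities and have $Q$ constant;
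- $\mathrm{Pair}(\mathcal V)$, the pairs $(Q,S)$ with $Q$ constant and $S$ a $Q$-algebra;
- $\mathrm{SC}(\mathcal V)=\mathrm{Alg}(\mathrm{LMod}(\mathcal V))$.

We will establish equivalences
$$\mathrm{LC}(\mathcal D)\simeq\mathrm{Arr}(\mathcal D)\simeq\mathrm{Pair}(\mathcal D)\simeq\mathrm{SC}(\mathcal D).$$
The outer two are proved in spaces and then transferred. The middle one uses chain complexes.

### 4.1. Adding a unit

**Lemma 4.1.** *The functor $\mathrm{Arr}(\mathcal S)\to\mathrm{LC}(\mathcal S)$, $(P\to Q)\mapsto P$, is an equivalence. The structure map of a constant operad extends to $\mathrm{uAs}$.*

*Proof.* Let $P$ be a locally constant simplicial operad. Define a planar operad $P^\sharp$ with two colours $e,x$ as follows.

- The operations with output $x$, and with a given list of inputs containing $x$ exactly $m$ times, form the space $P(m)$.
- There is one operation with output $e$ if no input is $x$, and there is none otherwise.
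- Composition is that of $P$, the inputs of colour $e$ being ignored.

For $m\ge1$, inserting $\mu_m\in P(m)$ into an input is a composite of cofaces in positive arities, hence an equivalence. So these operations, and those with output $e$, are cocartesian. Thus $P^\sharp$ is a monoidal ∞-category $\mathcal M$, functorial in $P$, with unit $e$ and with $x\otimes x\simeq x$.

For $P=\mathrm{As}$ we obtain the monoid $\mathbb B=\{e,x\}$ with $x^2=x$. In general we get a monoidal functor $\mathbb B\to\mathcal M$. Form the pushout of monoidal ∞-categories
$$\mathcal C=\mathcal M\amalg_{\mathbb B}*.$$
Let $\mathcal M_x\subset\mathcal M$ be the full subcategory on $x$. We claim that $\mathcal M_x\to\mathcal C$ is an equivalence.

The functors $x\otimes-$ and $-\otimes x$ take $\mathcal M$ into $\mathcal M_x$. On $\mathrm{End}(x)=P(1)$ they are $(d^1)^{-1}d^0$ and $(d^1)^{-1}d^2$. They therefore restrict to equivalences of $\mathcal M_x$.

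A right $\mathcal C$-module in ∞-categories is a right $\mathcal M$-module with a trivialization of the action of $\mathbb B$ [HA, Cor. 4.8.5.13]. The classifying space of $\mathbb B$ is contractible, since $x$ is a zero element. So the $\mathcal C$-modules form the full subcategory of $\mathcal M$-modules on which $x$ acts invertibly. Call these modules *local*. The reflection of the free module $\mathcal M$ into local modules is $\mathcal M\to\mathcal C$.

Now consider the right module $Y=*\otimes_{\mathbb B}\mathcal M$. Since $*$ is a retract of $\mathbb B$ as a right $\mathbb B$-module, $Y$ is the retract of $\mathcal M$ cut out by $x\otimes-$. Hence $Y\to\mathcal M$ identifies $Y$ with $\mathcal M_x$, and the composite $\mathcal M_x\to\mathcal M\to Y$ is an equivalence. In particular $Y$ is local.

For any local module $N$, the map
$$\mathrm{Map}_{\mathcal M}(Y,N)=\mathrm{Map}_{\mathbb B}(*,N)\longrightarrow N^\simeq=\mathrm{Map}_{\mathcal M}(\mathcal M,N)$$
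is an equivalence, again because the classifying space of $\mathbb B$ is contractible. So $\mathcal M\to Y$ is also the reflection of $\mathcal M$. Thus $Y\simeq\mathcal C$ under $\mathcal M$, which proves the claim.

It follows that $\mathcal C$ has a single object, its unit. The endomorphism operad $u(P)$ of this object is constant and lies under $\mathrm{uAs}$. The functor $\mathcal M\to\mathcal C$ gives a natural map $\eta_P:P\to u(P)$ under $\mathrm{As}$. By the claim, it is an equivalence in positive arities.

A map between constant operads which is an equivalence in positive arities is an equivalence. Hence $\eta_P$ is an equivalence for constant $P$, and $u(\eta_P)$ is an equivalence for all $P$. By [HTT, Prop. 5.2.7.4], $u$ is a localization of $\mathrm{LC}(\mathcal S)$ onto $\mathrm{Con}(\mathcal S)$. For the same reason, the objects of $\mathrm{Arr}(\mathcal S)$ are exactly the localization maps. Both assertions follow. ∎

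### 4.2. Constant operads and their algebras

**Lemma 4.2.** *There are equivalences $\mathrm{Con}(\mathcal S)\simeq\mathrm{Alg}_{\mathbb E_2}(\mathcal S)$ and $\mathrm{Pair}(\mathcal S)\simeq\mathrm{SC}(\mathcal S)$. On underlying spaces they are $Q\mapsto Q(1)$ and $(Q,S)\mapsto(Q(1),S)$.*

*Proof.* By Lemma 4.1 and (F4), $\mathrm{Con}(\mathcal S)$ is the ∞-category of constant operads under $\mathrm{uAs}$. In such an operad $Q$, insertion of the unit is a retraction of a coface, hence an equivalence. So every $\mu_n$ with $n\ge0$ is cocartesian.

This says that $Q$ is a monoidal ∞-category $\mathcal C$ with a single object, and that $\mathrm{uAs}\to Q$ is its unit. Conversely, every such $\mathcal C$ gives a constant operad, and the morphisms under $\mathrm{uAs}$ are the monoidal functors. Pointed ∞-categories with a single object are the same as monoids. Therefore
$$\mathrm{Con}(\mathcal S)\simeq\mathrm{Alg}(\mathrm{Alg}(\mathcal S))\simeq\mathrm{Alg}_{\mathbb E_2}(\mathcal S),$$
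by Dunn additivity [HA, Thm. 5.1.2.2].

A $Q$-algebra in spaces is a lax monoidal functor $\mathcal C\to\mathcal S$. By unstraightening, naturally in $\mathcal C$, this is a monoidal functor $\mathcal X\to\mathcal C$ whose underlying functor is a left fibration.

So $\mathrm{Pair}(\mathcal S)$ consists of the associative algebras in the cartesian monoidal ∞-category of left fibrations over a pointed base with a single object. The latter ∞-category is $\mathrm{LMod}(\mathcal S)$. ∎

### 4.3. From spaces to chain complexes

**Proposition 4.3.** *The equivalences of Lemmas 4.1 and 4.2 hold with $\mathcal D$ in place of $\mathcal S$.*

*Proof.* Operads under $\mathrm{As}$, morphisms between them, and pairs $(Q,S)$ are the algebras over three coloured operads in sets. Their operations are planar trees with labelled vertices, so the symmetric groups act freely. The conditions defining $\mathrm{LC}$, $\mathrm{Con}$, $\mathrm{Arr}$ and $\mathrm{Pair}$ ask that certain unary operations act invertibly.

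By (F1) and (F2), each of these four ∞-categories is thus $\mathrm{Alg}_{\mathcal E}(\mathcal V)$, where the ∞-operad $\mathcal E$ is obtained by inverting those operations and does not depend on $\mathcal V$. Likewise, $\mathrm{SC}(\mathcal V)$ is the ∞-category of algebras over $\mathbb E_1\otimes\mathcal{LM}$, where $\mathcal{LM}$ is the ∞-operad for left modules.

Up to equivalence, the objects of $\mathcal E$ are represented by $P(0)$ and $P(1)$ in the cases $\mathrm{LC}$ and $\mathrm{Arr}$. They are represented by $Q(1)$ for $\mathrm{Con}$, and by $Q(1)$ and $S$ for $\mathrm{Pair}$. The equivalences of Lemmas 4.1 and 4.2 commute with evaluation at these objects. By (F5) they come from equivalences of ∞-operads, and we may take algebras in $\mathcal D$. ∎

### 4.4. Operations of arity zero

**Proposition 4.4.** *There is an equivalence $\mathrm{Arr}(\mathcal D)\simeq\mathrm{Pair}(\mathcal D)$ which sends $P\to Q$ to a pair $(Q,S)$ with $S\simeq\mathrm{Cone}(P(0)\to Q(0))$.*

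*Proof.* We first disregard $\mathrm{As}$ and constancy. We compare all morphisms $f:P\to Q$ of dg operads which are quasi-isomorphisms in positive arities with all pairs $(Q,S)$.

Call a pair *surjective* if $Q(0)\to S$ is onto. Every pair has a natural weak equivalence to a surjective one. To obtain it, freely adjoin to $Q$, in arity zero, a contractible complex which maps naturally onto $S$.

Call $f$ *cellular* if $Q$ is free as a graded operad on a well-ordered set of generators, the differential of each generator involves only earlier ones, and $P$ is generated by an initial segment. The small object argument gives natural cellular replacements.

For a pair $(Q,S)$, let $Q^S\subset Q$ be the suboperad which equals $Q$ in positive arities and $\ker(Q(0)\to S)$ in arity zero. For a right $P$-module $M$, put
$$\tau(M)=\mathrm{coker}\big(M(1)\otimes P(0)\to M(0)\big).$$
Then $\tau(Q)$ is the quotient of the $Q$-algebra $Q(0)$ by the ideal generated by $P(0)$. Define
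$$\Phi(f)=(Q,\tau(Q)),\qquad\Psi(Q,S)=(Q^S\hookrightarrow Q).$$

We claim that if $f$ is cellular, then $Q(0)/P(0)\to\tau(Q)$ is a quasi-isomorphism.

Each tree of generators of $Q$ is uniquely a composite $g(p_1,\dots,p_m)$. Here $g$ is the smallest subtree containing the root edge and all vertices not from $P$, and the $p_i$ are trees in $P$. So $M=Q/P$ is the free right $P$-module on the non-trivial trees $g$ which occur in this way. The differential lowers the multiset of generators of a tree for the multiset order, which is a well-order. Hence $M$ is a cofibrant dg module.

The submodule $M(0)$ is also cofibrant, because a right module concentrated in arity zero is free. Since $M$ is acyclic in positive arities, $M(0)\to M$ is a quasi-isomorphism, and therefore a homotopy equivalence of modules. Apply the additive right exact functor $\tau$. We have $\tau(M(0))=M(0)$. We also have $\tau(P)=0$, so $\tau(M)=\tau(Q)$. This proves the claim.

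By the claim, $\Phi$ preserves weak equivalences between cellular morphisms, and $f\to\Psi\Phi(f)$ is a weak equivalence for cellular $f$. Clearly $\Psi$ preserves weak equivalences between surjective pairs.

Finally, let $(Q,S)$ be surjective and let $f$ be the cellular replacement of $\Psi(Q,S)$. The natural map $\Phi(f)\to(Q,S)$ is a weak equivalence, since both algebras are quasi-isomorphic to the cone of $f$ in arity zero. So $\Phi$ and $\Psi$ induce inverse equivalences of ∞-categories, compatible with the projections to $Q$.

Now pull back along $\mathrm{Con}(\mathcal D)\to\mathrm{Op}(\mathcal D)$. Since $A_\infty$ is cofibrant and has no operations of arity zero, a map $A_\infty\to Q$ lifts to $P$ uniquely up to contractible choice. The two pullbacks are therefore $\mathrm{Arr}(\mathcal D)$ and $\mathrm{Pair}(\mathcal D)$. ∎

### 4.5. Proof of Theorem 1.3

By Theorem 1.2 and (F1), the homotopy fixed points form the ∞-category $\mathrm{LC}(\mathcal D)$. Propositions 4.3 and 4.4 identify it with $\mathrm{SC}(\mathcal D)$.

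If $P\to Q$ is the corresponding object of $\mathrm{Arr}(\mathcal D)$, then $R\simeq Q(1)\simeq P(1)$. The coface $Q(0)\to Q(1)$ is an equivalence. It identifies $S\simeq\mathrm{Cone}(P(0)\to Q(0))$ with the cone of $d^0:P(0)\to P(1)$.

Finally, $P(0)$ is acyclic exactly when $S$ is the initial $Q$-algebra $Q(0)$. Such pairs form a copy of $\mathrm{Con}(\mathcal D)\simeq\mathrm{Alg}_{\mathbb E_2}(\mathcal D)$. ∎

## 5. Saturation and the proofs of Theorems 1.4 and 1.5

**Lemma 5.1.** *If $N$ is a complex of central Lie-bimodules, then $\alpha\mapsto-\alpha$ defines an isomorphism $\mathrm{Tw}(N)\cong\mathrm{MC}(N)$ which preserves weights.*

*Proof.* The derivation $[\ell_1^\alpha,-]$ vanishes on $N$ by centrality, and sends $\alpha$ to $[\alpha,\alpha]$. So the differential of $\mathrm{Tw}(N)$ is given by $d_N$ and by $d\alpha=+\frac12[\alpha,\alpha]$. ∎

**Lemma 5.2.** *For a complex $M$ of right Lie-modules, $\mathrm{MC}_+(M)(n)$ is a shift of $\mathrm{RHom}(I\otimes\mathrm{Lie}^{\otimes n},M)$. If $M$ has zero differential, its cohomology in weight $k$ is $\mathrm{Ext}^{k-1}(I\otimes\mathrm{Lie}^{\otimes n},M)$.*

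*Proof.* Let $A=\mathrm{Lie}(V)$. The free right module on a generator of arity $m$ is $A^{\otimes m}$. As in (2.1), we have
$$\mathrm{MC}_+(M)(n)=\mathrm{Hom}(\Lambda^{\ge1}A\otimes A^{\otimes n},M),$$
where $\Lambda^\bullet A$ is the Chevalley–Eilenberg complex with trivial coefficients. Since $A$ is free, $\Lambda^{\ge1}A$ is a projective resolution of $H_1(A)=V$, which is the module $I$. ∎

**Lemma 5.3.** *Free right $O$-modules are saturated.*

*Proof.* Let $M=W\circ O$, and let $L=O(V\oplus\mathbf k\alpha)$ with the Maurer–Cartan differential. Weight by weight, $\mathrm{MC}(M)$ is the multilinear part of the Schur functor $W$ evaluated on $L$. It suffices to show that $O(V)\to L$ is a quasi-isomorphism.

The complex $T(\alpha)$ with $d\alpha=-\alpha^2$ has homology $\mathbf k$, and
$$T(V\oplus\mathbf k\alpha)=\bigoplus_{m\ge0}T(\alpha)\otimes\big(V\otimes T(\alpha)\big)^{\otimes m}.\tag{5.1}$$
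So $T(V)\to T(V\oplus\mathbf k\alpha)$ is a quasi-isomorphism. This settles the associative case. In the Lie case, the PBW theorem makes $\mathrm{Lie}(V)\to L$ a direct summand of this map. ∎

### 5.1. Proof of Theorem 1.4

By Corollary 2.2, a homotopy fixed point satisfies (1). If (1) holds, Lemmas 2.1 and 5.1 show that $P$ is fixed if and only if it is saturated. Lemma 5.2 gives the other form of (2).

For an operad under $\mathrm{Lie}$ with zero differential, (1) is equivalent to centrality of $P=H(P)$, and (2) becomes (1.1).

Finally, suppose that $H(P)$ is central and free. It is then fixed by Lemmas 5.1 and 5.3, so $P$ is fixed by Lemma 2.1. ∎

### 5.2. Proof of Theorem 1.5

We use symmetric notation; the non-symmetric computation is the same. Let $\alpha$ and $\alpha'$ be the elements adjoined by the inner and the outer twisting in $\mathrm{Tw}\,\mathrm{Tw}\,P$, and put $\gamma=\alpha+\alpha'$.

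Write $\lambda_n=\ell_n^\alpha$ for $n\ge2$. The binomial formula gives
$$\lambda_1^{\alpha'}=\ell_1^\gamma-\ell_1^\alpha,\qquad\lambda_0^{\alpha'}=\ell_0^\gamma-\ell_0^\alpha-\ell_1^\alpha(\alpha').$$
Consequently the differential of $\mathrm{Tw}\,\mathrm{Tw}\,P$ is $\partial+[\ell_1^\gamma,-]$, where
$$\partial|_P=d_P,\qquad\partial\alpha=-\ell_0^\alpha,\qquad\partial\gamma=-\ell_0^\gamma .$$
In the variables $\alpha,\gamma$, this is an isomorphism $\mathrm{Tw}\,\mathrm{Tw}\,P\cong\mathrm{Tw}(\mathrm{MC}\,P)$.

The comultiplication $\mathrm{Tw}\,P\to\mathrm{Tw}\,\mathrm{Tw}\,P$ sends $\alpha$ to $\gamma$. It is therefore $\mathrm{Tw}$ applied to the inclusion $P\to\mathrm{MC}(P)$. If $P$ is saturated, the comultiplication is a quasi-isomorphism by Lemma 2.1. The counit of $\mathrm{Tw}\,P$ is a left inverse of it, so it is a quasi-isomorphism too.

The last assertion follows from Lemmas 2.1 and 5.3. ∎

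## 6. Examples

### 6.1. Operads with the PBW property

The operads $\mathrm{Lie}$ and $\mathrm{Ass}$ are central and free as right Lie-modules. So is every operad $Q\circ\mathrm{Lie}$ given by the derivation distributive law, for instance the Gerstenhaber operad $\mathrm{Ger}$. By Theorem 1.4, any operad under $L_\infty$ with one of these as its homology is a homotopy fixed point.

The operad $\mathrm{PreLie}$ is free as a right Lie-module [DT] but is not central. Thus it is not a homotopy fixed point, while $\mathrm{Tw}(\mathrm{PreLie})$ is one by Theorem 1.5. This agrees with the computation $\mathrm{Tw}(\mathrm{PreLie})\simeq\mathrm{Lie}$ of Dotsenko and Khoroshkin [DK].

### 6.2. The gravity operad

Give $\mathrm{Ger}$ its usual grading, with product in degree $0$ and bracket in degree $1$, so that $\alpha$ has degree $-2$. Let $\Delta$ be the derivation of $\mathrm{Ger}$ which sends the product to the bracket and the bracket to zero. By Getzler [Ge], $(\mathrm{Ger}(n),\Delta)$ is acyclic for $n\ge2$, and $\mathrm{Grav}=\ker\Delta$, with generators $m_k=\Delta(x_1\cdots x_k)$.

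*Proof of Theorem 1.6.* As a suboperad of $\mathrm{Ger}$, the operad $\mathrm{Grav}$ is central. By Lemma 5.1 we may compute $\mathrm{MC}(\mathrm{Grav})$.

Let $G=\mathrm{Grav}_{\ge2}$. Ignoring degree shifts, there are exact sequences of right Lie-modules
$$0\to\mathrm{Grav}\to\mathrm{Ger}\xrightarrow{\Delta}G\to0,\qquad0\to G\to\mathrm{Grav}\to I\to0 .$$
Fix $n\ge1$, and write $h^k(M)$ for the cohomology of $\mathrm{MC}_+(M)(n)$ in weight $k$. In particular $h^0=0$.

Since $\mathrm{Ger}$ is saturated, the first sequence gives $h^{k+1}(\mathrm{Grav})\cong h^k(G)$ for $k\ge0$. Since $\mathrm{MC}_+(I)(n)=0$, the second gives $h^k(G)\cong h^k(\mathrm{Grav})$. By induction, all these groups vanish.

In arity zero, consider the free Gerstenhaber algebra on $\alpha$. Its part of weight $k\ge2$ has basis $\alpha^k$ and $\alpha^{k-2}[\alpha,\alpha]$, and
$$\Delta(\alpha^k)=\binom k2\,\alpha^{k-2}[\alpha,\alpha].$$
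So $\mathrm{MC}(\mathrm{Grav})(0)$ has the topological basis consisting of $\alpha$ and the elements $m_k(\alpha^k)=\Delta(\alpha^k)$ for $k\ge2$.

We have $d\alpha=-\frac12m_2(\alpha^2)$. The element $[\alpha,\alpha]$ is closed and odd, so $d(\alpha^{k-2}[\alpha,\alpha])=0$. The classes with $k\ge3$ therefore survive, and they give all of the homology. ∎

**Remark 6.1.** Since $\mathrm{Grav}$ is central, $\nu\mapsto\nu$ is a Tw-coalgebra structure on it. For any right Lie-module $M$ we have
$$\mathrm{Hom}(I\otimes\mathrm{Lie}^{\otimes n},M)=\{\nu\in M(n+1):\nu\circ_1\ell_2=0\}.$$
This vanishes for $\mathrm{Ger}$ by Lemmas 5.2 and 5.3, and hence for its submodule $\mathrm{Grav}$. So $\mathrm{Grav}$ satisfies both hypotheses of [LPS, Thm. 1.8] but not its conclusion.

The gap lies in the proof of [LPS, Prop. 6.2]. Exactness of $(\nu\circ_1\ell_2)(\alpha^{k+1},-)$ concerns only the symmetrization of $\nu\circ_1\ell_2$ in $k+1$ inputs, and does not imply exactness of $\nu\circ_1\ell_2$.

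### 6.3. A fixed point without the PBW property

Freeness cannot replace (1.1) in Theorem 1.4. For a Lie algebra $A$, let $\bar U$ be the augmentation ideal of its enveloping algebra $U$, and put
$$W=\bar U\otimes_UA=\mathrm{coker}(\Lambda^2A\otimes A\to A\otimes A),$$
where $A$ carries the adjoint action. This defines a central bimodule. Let $P=\mathrm{Lie}\oplus W$ be the square-zero extension.

**Proposition 6.2.** *The operad $P$ is a homotopy fixed point, and is not free as a right Lie-module.*

*Proof.* For $A=\mathrm{Lie}(V)$ we have $\bar U=V\otimes U$, so $W(V)=V\otimes\mathrm{Lie}(V)$. Hence $\dim P(2)=3$ and $\dim P(3)=5$. If $P$ were free, it would have one generator in arity $1$ and two in arity $2$. This would give $\dim P(3)\ge2+6=8$.

It remains to show that $W$ is saturated. With $L$ as in Lemma 5.3, its value on $L$ is the direct sum of complexes
$$(V\otimes L)\oplus(\alpha\otimes L^\alpha),$$
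where $L^\alpha$ is $L$ with differential $d+[\alpha,-]$. The first summand is quasi-isomorphic to $W(V)$.

The enveloping algebra of $L^\alpha$ is (5.1) with differential $d+[\alpha,-]$. Its summand $m=0$ has homology $\mathbf k$. In every other summand, the first tensor factor has differential $\alpha^r\mapsto\alpha^{r+1}$ for even $r$ and zero for odd $r$, so it is acyclic. By the PBW theorem, $L^\alpha$ is acyclic. ∎

### 6.4. Endomorphism operads

Let $A$ be an associative algebra which is H-unital in the sense of Wodzicki [Wo]. This means that its bar complex $B=\bigoplus_{r\ge0}A[1]^{\otimes r}$ has homology $\mathbf k$. For the non-symmetric operad $\mathrm{End}_A$ we have
$$\mathrm{MC}(\mathrm{End}_A)(n)=\mathrm{Hom}(B\otimes A\otimes B\otimes\dots\otimes A\otimes B,\,A),$$
so $\mathrm{End}_A$ is saturated. By Theorem 1.5, $\mathrm{Tw}(\mathrm{End}_A)$ is a homotopy fixed point.

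By Theorem 1.3 and the bar complexes of §2.2, this operad is determined by a Swiss-cheese algebra with
$$R\simeq\mathrm{RHom}_{A_+\otimes A_+^{\mathrm{op}}}(A,A),\qquad S\simeq\mathrm{Cone}\big(C^*(A,A)\to R\big),$$
where $C^*(A,A)$ is the Hochschild cochain complex.

If $A$ has a unit, then $S\simeq0$, and we recover the existence of an $\mathbb E_2$-structure on Hochschild cochains. We do not compare this structure with the one given by braces.
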